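\documentclass[leqno,12pt]{amsart}
\usepackage[margin=70pt]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathcal B}
\newcommand{\g}{\mathcal G}
\newcommand{\pcom}{^{\wedge}_p}
\newcommand{\act}{/\!/}
\newcommand{\incl}{\mathrm{incl}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
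\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\sd}{sd}
\newcommand{\atyp}{\mathcal{A}ut_{\mathrm{typ}}}
\newcommand{\otyp}{\Out_{\mathrm{typ}}}

\begin{document}

\title[Groups with the automorphisms of a $p$-local compact group]{Discrete groups with the same automorphisms as a $p$-local compact group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every $p$-local compact group $\g$ is realised by a countable discrete group $G$ such that $BG\pcom\simeq B\g$, and such that $p$-completion induces an isomorphism from $\Out(G)$ to the group of homotopy classes of self equivalences of $B\g$. The group $G$ acts cocompactly on a CAT(0) cube complex, and is finitely presented when the Sylow subgroup is finite.
\end{abstract}

\maketitle

Broto, Levi and Oliver \cite{BLO2,BLO3} introduced $p$-local compact groups as a common algebraic setting for the $p$-completed classifying spaces of finite groups, compact Lie groups and $p$-compact groups. Such an object comes with no ambient group, and one would like to supply a group which accounts for its fusion, its classifying space and its symmetries at the same time. Gonz\'alez and Levi \cite{GL} took up the question of symmetries, using the amalgams of Robinson \cite{Rob} and of Libman and Seeliger \cite{LS}. Their main theorem states that the outer automorphism group of a suitable group maps onto the group of self equivalences of the classifying space by a split epimorphism. They obtain an isomorphism under the hypothesis that the centric transporter category of the group is the linking system. Here we obtain an isomorphism with no hypothesis, from a group which also has the right classifying space.

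Some terminology is needed for the statement. Let $\g=(S,\FF,\LL)$ be a $p$-local compact group, with classifying space $B\g=|\LL|\pcom$. A \emph{$p$-group} is a group all of whose elements have $p$-power order, and a \emph{$p'$-element} is an element of finite order prime to $p$. For $P\le G$, let $C'_G(P)$ be the subgroup generated by the $p'$-elements of $C_G(P)$. By a \emph{realisation} of $\g$ we mean a discrete group $G\ge S$, with a map $\mu\colon BG\to B\g$, such that:
\begin{enumerate}
\item[(R1)] Every $p$-subgroup of $G$ is conjugate into $S$, and $\FF_S(G)=\FF$.
\item[(R2)] $C_G(P)=Z(P)\times C'_G(P)$ for every $\FF$-centric $P$, and the category $\LL^c_S(G)$ with these objects and with morphism sets $N_G(P,Q)/C'_G(P)$ is isomorphic to $\LL$.
\item[(R3)] $\mu$ is a mod $p$ equivalence, and $\mu|_{BS}$ is homotopic to the canonical map.
\end{enumerate}
For a space $X$, write $\Aut(X)$ for its space of self equivalences and $\Out(X)=\pi_0\Aut(X)$. As $B\g$ is $p$-complete \cite{BLO3}, (R3) identifies it with $BG\pcom$. Hence each $\Phi\in\Aut(G)$ determines a unique class $[\Psi]\in\Out(B\g)$ with $\mu\circ B\Phi\simeq\Psi\circ\mu$, which we denote by $\omega[\Phi]$.

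\begin{Th}\label{main}
Every $p$-local compact group $\g=(S,\FF,\LL)$ has a realisation $G$ for which
\[\omega\colon\Out(G)\longrightarrow\Out(B\g)\]
is an isomorphism. This group has the following further properties.
\begin{enumerate}[\rm(i)]
\item $Z(G)=Z(\g)$, and $p$-completion induces a weak equivalence $\Aut(BG)\pcom\simeq\Aut(B\g)$.
\item $G$ is countable, and acts on a CAT(0) cube complex with finitely many orbits of cubes and with virtually discrete $p$-toral stabilisers. In particular, $G$ is finitely presented if $S$ is finite.
\end{enumerate}
\end{Th}

When $S$ is infinite, no finitely generated group can serve (Example \ref{fg}). The theorem cannot be reached by arranging the transporter category hypothesis of \cite{GL}, because for some $\g$ no group satisfies it (Example \ref{sol}). A change of group is also necessary. Example \ref{amalgam} exhibits an automorphism of the amalgam used in \cite{GL} which covers no self equivalence of $B\g$, so that \cite[Theorem A(i)]{GL} can fail for that amalgam. Our proofs use no results from \cite{GL}.

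Theorem \ref{main} leads to a description of all the homomorphisms $\omega$ which arise from centreless realisations.

\begin{Prop}\label{range}
Let $\g$ be a $p$-local compact group with finite centre, let $\Lambda$ be any group, and let $\theta\colon\Lambda\to\Out(B\g)$ be a homomorphism. Then $\g$ has a centreless realisation $G'$, with an isomorphism $\Out(G')\cong\Lambda$ carrying $\omega$ to $\theta$, if and only if $\theta$ is the monodromy of a fibration over $B\Lambda$ with fibre $B\g$. If $Z(\g)=1$, this holds for every $\theta$.
\end{Prop}

Apart from \cite{GL}, the closest earlier result is due to Broto, M\o ller, Oliver and Ruiz \cite[Theorem C]{BMOR}: if $\FF$ is the fusion system of a finite group, then the finite group can be chosen so that $\omega$ is split surjective. Andersen, Oliver and Ventura \cite[\S2]{AOV} asked whether it can be chosen so that $\omega$ is an isomorphism. Theorem \ref{main} answers the analogous question for discrete groups, for exotic systems and infinite $S$ as well; it does not produce finite groups. Infinite groups with a prescribed fusion system were first constructed in \cite{Rob,LeSt}. For finite $S$, the existence of one with the right linking system and cohomology is recorded as an open question in \cite{See}. Linear torsion groups realise the fusion systems of compact Lie groups, but not all saturated fusion systems \cite{BLO5}.

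Section 1 collects background and reduces the problem to centric radical subgroups. In Section 2 we construct a group acting on a cube complex, in such a way that the symmetries of the action are those of $\g$. In Section 3 we enlarge the group so that it determines the action, and prove Theorem \ref{main}. Proposition \ref{range} and the examples occupy Section 4.

\section{Background on linking systems and cube complexes}

We follow \cite{BLO3} for definitions, and fix $\g=(S,\FF,\LL)$. The group $S$ is countable, locally finite and artinian. There are only finitely many conjugacy classes of homomorphisms from a given finite group to $S$, and $P<Q\le S$ implies $P<N_Q(P)$ \cite[\S1]{BLO3}. The \emph{order} of $P\le S$ is the pair consisting of its rank and the index of its maximal torus. Orders are compared lexicographically.

Let $\rho\colon\LL\to\FF$ be the projection, and let $\iota$ denote inclusions in $\LL$, with $\iota_P\colon P\to S$. We regard $N_S(P)$ as a subgroup of $\Aut_\LL(P)$. Let $\RR\subseteq\LL$ be the full subcategory of $\FF$-centric $\FF$-radical subgroups. It contains $S$. The following facts are standard; for the first three see \cite[Definition 1.9 and Appendix A]{BLO4}.
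\begin{enumerate}
\item[(L1)] Every morphism of $\LL$ is monic and epic, and is an isomorphism followed by an inclusion. The group $Z(P)$ acts freely on $\Mor_\LL(P,Q)$, with orbit map $\rho$ onto $\Hom_\FF(P,Q)$.
\item[(L2)] $\varphi x=\rho(\varphi)(x)\,\varphi$ for $\varphi\in\Mor_\LL(P,Q)$ and $x\in P$.
\item[(L3)] An isomorphism $Q\to Q'$ in $\LL$ which conjugates $R$ into $R'$, where $Q\trianglelefteq R\le S$ and $Q'\trianglelefteq R'\le S$, extends to a morphism $R\to R'$.
\item[(L4)] $\Rep_\FF(P,Q)=\Inn(Q)\backslash\Hom_\FF(P,Q)$ is finite for all $P,Q\le S$ \cite[Lemma 2.5]{BLO3}. Every object of $\LL$ is isomorphic to some $Q$ for which $N_S(Q)/Q$ is a Sylow $p$-subgroup of $\Aut_\LL(Q)/Q=\Out_\FF(Q)$.
\item[(L5)] There is a full subcategory $\RR\subseteq\LL^\bullet\subseteq\LL$, with finitely many isomorphism classes of objects, whose inclusion in $\LL$ has a left adjoint \cite[\S\S3--4]{BLO3}.
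\item[(L6)] $\FF$ is generated by the automorphisms of the objects of $\RR$ \cite[Theorem 3.6]{BLO3}.
\end{enumerate}

A self equivalence $\Psi$ of $\LL$ is \emph{isotypical} if it carries $P\le\Aut_\LL(P)$ onto $\Psi(P)\le\Aut_\LL(\Psi(P))$ for all $P$. It then preserves $\RR$ and the orders of objects. These equivalences and their natural isomorphisms form a groupoid $\atyp(\LL)$, with group of components $\otyp(\LL)$. By (L1) and (L2), a natural automorphism of the identity is a compatible family of elements $z_P\in Z(P)$. These families form the \emph{centre} $Z(\g)=\lim_P Z(P)$, which embeds in $S$ by evaluation at $S$.

\begin{thm}[{\cite[Theorem 7.1]{BLO3}}]\label{blo}
Geometric realisation and $p$-completion induce a homotopy equivalence $|\atyp(\LL)|\pcom\to\Aut(B\g)$. In particular $\otyp(\LL)\cong\Out(B\g)$.
\end{thm}

\subsection{Categories}
For a group $P$, let $\BB P$ be the corresponding category with one object. Let $\CC^P$ be the category of functors $\BB P\to\CC$; its objects are pairs $(c,\beta)$ with $\beta\colon P\to\Aut_\CC(c)$. A functor $F$ is \emph{cofinal} if all the categories $x\downarrow F$ are contractible. Right adjoints are cofinal, composites of cofinal functors are cofinal, and cofinal functors induce homotopy equivalences by Quillen's Theorem A.

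\begin{lmm}\label{descent}
Let $\pi\colon\mathcal A\to\CC$ be the Grothendieck construction of a contravariant functor from $\CC$ to nonempty connected categories. For every category $\mathcal E$, composition with $\pi$ is fully faithful on functors $\CC\to\mathcal E$. A functor $T\colon\mathcal A\to\mathcal E$ factors through $\pi$ up to isomorphism if, on each fibre, it inverts all morphisms and is trivial on the fundamental group.
\end{lmm}

\begin{proof}
A natural transformation $T_1\pi\to T_2\pi$ is constant on each fibre, and morphisms of $\CC$ lift. This gives the first claim. The hypothesis on $T$ provides canonical isomorphisms between its values on a fibre, so we may assume that $T$ is constant on fibres. Any lift of $\varphi\colon c\to c'$ is a morphism in the fibre over $c$, followed by a cartesian lift $\varphi^*a\to a$. Cartesian lifts are natural in $a$, so $T$ takes the same value on all lifts of $\varphi$. Since composable pairs lift, these values define a functor on $\CC$.
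\end{proof}

\subsection{Centric radical subgroups}
For $\varphi\in\Mor_\LL(Q,R)$ set
\[N_\varphi=\{a\in\Aut_\LL(Q)\mid \varphi a=x\varphi\text{ for some }x\in R\}.\]
If $\varphi=\iota\varphi_0$ with $\varphi_0\colon Q\to Q'$ an isomorphism, then $N_\varphi=\varphi_0^{-1}N_R(Q')\varphi_0$. So $N_\varphi$ is a $p$-group containing $Q$, and it equals $Q$ only if $\varphi$ is invertible.

\begin{lmm}\label{normal}
For each $p$-subgroup $D$ of $\Aut_\LL(Q)$ containing $Q$, there is a morphism $\varphi_D\colon Q\to R_D$ such that a morphism $\varphi$ out of $Q$ factors through $\varphi_D$ if and only if $D\le N_\varphi$.
\end{lmm}

\begin{proof}
By (L4) there is an isomorphism $\chi\colon Q\to Q''$ with $R_D:=\chi D\chi^{-1}\le N_S(Q'')$. Put $\varphi_D=\iota\chi$, so that $N_{\varphi_D}=D$. If $\varphi$ factors through $\varphi_D$, then $D\le N_\varphi$ by (L2). For the converse, apply (L3) to $\varphi_0\chi^{-1}$.
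\end{proof}

The equivalence $|\RR|\simeq|\LL|$ is proved in \cite{BCGLO} for finite $S$ and in \cite{BCL} in general. We need an equivariant form of the argument.

\begin{prop}\label{cofinal}
For every group $P$, the inclusion $\RR^P\subseteq\LL^P$ is cofinal.
\end{prop}

\begin{proof}
By (L5), $(\LL^\bullet)^P\subseteq\LL^P$ is cofinal. Remove the non-radical isomorphism classes from $\LL^\bullet$ one at a time, those of smaller order first. It suffices to show that each removal gives a cofinal inclusion. Let $Q$ be in the class being removed. We must contract the category of non-invertible morphisms from $(Q,\beta)$ to objects of $(\LL^\bullet)^P$, and by (L5) we may allow all targets in $\LL^P$ instead.

Since morphisms are epic, this category is equivalent to the $\beta(P)$-fixed part of the poset of isomorphism classes of non-invertible morphisms out of $Q$ in $\LL$. By Lemma \ref{normal}, the maps $D\mapsto\varphi_D$ and $\varphi\mapsto N_\varphi$ form an $\Aut_\LL(Q)$-equivariant adjunction between that poset and the poset of $p$-subgroups $D>Q$ of $\Aut_\LL(Q)$. As $Q$ is not radical, $O=O_p(\Aut_\LL(Q))$ contains $Q$ properly. So $D\le DO\ge O$ contracts the $\beta(P)$-fixed part of the latter poset.
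\end{proof}

\begin{lmm}\label{LP}
Let $P$ be a $p$-group.
\begin{enumerate}[\rm(a)]
\item Every component of $\LL^P$ contains an object $(S,\beta)$ with $\beta\colon P\to S$. Two such objects lie in the same component if and only if the homomorphisms differ by an $\FF$-isomorphism of their images.
\item If $P\le S$ is $\FF$-centric, then $Z(P)\to\pi_1(\LL^P,(S,\incl))$ is an isomorphism.
\end{enumerate}
\end{lmm}

\begin{proof}
Let $\LL_P\subseteq\LL^P$ be the full subcategory of pairs $(Q,\beta)$ with $\beta(P)\le Q$ (compare \cite[\S4]{BLO2}). Given any $(Q,\beta)$ in $\LL^P$, put $D=Q\beta(P)$. Then $\varphi_D$ is a morphism from $(Q,\beta)$ to an object of $\LL_P$, and by Lemma \ref{normal} and (L1) it is initial among such morphisms. So the inclusion of $\LL_P$ has a left adjoint, and we may work in $\LL_P$.

By (L2), a morphism $(Q,\beta)\to(Q',\beta')$ in $\LL_P$ is a morphism $\varphi$ of $\LL$ with $\rho(\varphi)\beta=\beta'$. This gives (a). If $P$ is centric, the morphisms from $(P,\mathrm{id})$ to any object of its component form a $Z(P)$-torsor. By Quillen's Theorem A, the inclusion of $\BB Z(P)$ in that component is a homotopy equivalence. Moving the base point along $\iota_P$ gives (b).
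\end{proof}

The next statement is a variant of \cite[Lemma 1.17]{AOV}.

\begin{prop}\label{extend}
Every self equivalence $\Psi$ of $\RR$ is isomorphic to the restriction of an isotypical self equivalence of $\LL$. The natural automorphisms of $\mathrm{Id}_\RR$ form the group $Z(\g)$.
\end{prop}

\begin{proof}
For $Q\in\RR$ we have $Q=O_p(\Aut_\LL(Q))$, so $\Psi$ induces isomorphisms $\psi_Q\colon Q\to\Psi(Q)$. Hence $\Psi(S)=S$; put $\psi=\psi_S$. By (L2), $\rho(\Psi\chi)\psi_Q=\psi_{Q'}\rho(\chi)$ for every $\chi\colon Q\to Q'$. Thus $\Psi(\iota_Q)$ has image $\psi(Q)$. Replacing $\Psi$ by an isomorphic functor, we may assume that $\Psi(Q)=\psi(Q)$ and $\Psi(\iota_Q)=\iota_{\psi(Q)}$. Then $\rho(\Psi\chi)=\psi\rho(\chi)\psi^{-1}$, and so $\psi\FF\psi^{-1}\subseteq\FF$ by (L6). A quasi-inverse of $\Psi$ yields $\psi'$ with the same property and with $\psi'\psi\in\Aut_\FF(S)$. Therefore $\psi\FF\psi^{-1}=\FF$.

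Fix $P\in\LL$. To an object $\varphi\colon P\to Q$ of $P\downarrow\RR$ assign the set of lifts of $\psi\rho(\varphi)\psi^{-1}$ to $\Mor_\LL(\psi P,\psi Q)$, and let a morphism $\chi$ act by composition with $\Psi(\chi)$. These sets are $Z(\psi P)$-torsors, so all morphisms act bijectively. As $P\downarrow\RR$ is contractible by Proposition \ref{cofinal}, there is a unique choice of lifts $\varphi^\sharp$ with
\[(\chi\varphi)^\sharp=\Psi(\chi)\varphi^\sharp\qquad\text{and}\qquad\iota_P^\sharp=\iota_{\psi P}.\]
For $\eta\colon P'\to P$ in $\LL$, define $\widetilde\Psi(\eta)\colon\psi P'\to\psi P$ by $\iota_{\psi P}\widetilde\Psi(\eta)=(\iota_P\eta)^\sharp$. The identity $\varphi^\sharp\widetilde\Psi(\eta)=(\varphi\eta)^\sharp$ holds for $\varphi=\iota_P$, and hence for all $\varphi$ by connectivity of $P\downarrow\RR$. It follows that $\widetilde\Psi$ is a functor. It extends $\Psi$, since $\varphi^\sharp=\Psi(\varphi)$ when $P\in\RR$. For $x\in P$ we have $(\iota_Px)^\sharp=(x\iota_P)^\sharp=\psi(x)\iota_{\psi P}$, so $\widetilde\Psi(x)=\psi(x)$. By (L1), $\widetilde\Psi$ is then bijective on morphism sets, and so is an isotypical equivalence.

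Finally, by cofinality the limit of $Q\mapsto Z(Q)$ is the same over $\RR$ as over $\LL$.
\end{proof}

\subsection{Cube complexes}
All our cube complexes are finite dimensional. We use three facts about them.
\begin{enumerate}
\item[(C1)] A simply connected cube complex whose vertex links are flag simplicial complexes is CAT(0) \cite[II.4.1, II.5.20]{BH}.
\item[(C2)] Suppose that a complex of groups over a finite connected cube complex has flag links at the vertices of its local developments. Then it is the quotient of a CAT(0) cube complex by an action of its fundamental group \cite[III.$\mathcal C$.4.17]{BH}.
\item[(C3)] For a group acting on a CAT(0) cube complex, the fixed set is convex, and so is empty or contractible. It is nonempty if the group is finite \cite[II.2.8]{BH}. It is also nonempty if the group is finitely generated and each of its elements fixes a point \cite{Sag,LV}.
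\end{enumerate}
A cube complex $X$ is \emph{folded} if it is given a map to some $[0,1]^n$ which sends each cube isometrically onto a face. That face is the \emph{type} of the cube. For such a complex, $\Aut(X)$ will mean the group of type preserving cubical automorphisms, and actions are assumed to preserve types. The stabiliser of a cube then fixes it pointwise.

If $H$ acts on $X$, let $\Aut(H,X)$ be the group of pairs $(\alpha,f)\in\Aut(H)\times\Aut(X)$ such that $f(hx)=\alpha(h)f(x)$. Let $Z(H,X)$ and $\Out(H,X)$ be the kernel and cokernel of the map $H\to\Aut(H,X)$, $h\mapsto(c_h,h)$. Let $X\act H$ be the category whose objects are the cubes of $X$, with one morphism $c\to c'$, \emph{labelled} $h$, for each $h\in H$ with $c'\subseteq hc$. If $X$ is contractible, the labelling $X\act H\to\BB H$ is a homotopy equivalence \cite{Th}.

\section{A cubical group for a $p$-local compact group}

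The construction in this section is in the spirit of the Kan--Thurston theorem \cite{KT} and of Leary's cubical version of it \cite{Leary}. We start from the complex of groups underlying the normaliser decomposition \cite{Lib,BCGLS}, and make it non-positively curved by branching with finite groups of order prime to $p$. For this use of finite groups, compare \cite{JS}.

Number the orders of the objects of $\RR$ increasingly by $1,\dots,n$, and call these numbers \emph{levels}. Isomorphisms preserve the level, and all other morphisms raise it. A \emph{chain} is a functor $\tau\colon J\to\RR$, where $J=J_\tau$ is a nonempty subset of the ordered set $\{1,\dots,n\}$ and $\tau(j)$ has level $j$. Chains form a category $\sd\RR$, in which a morphism $\tau\to\tau'$ is an isomorphism $\tau|_{J_{\tau'}}\to\tau'$, where $J_{\tau'}\subseteq J_\tau$. Let $\lambda\colon\sd\RR\to\RR$ be the functor $\tau\mapsto\tau(\min J_\tau)$.

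By (L4) and (L5) there are finitely many isomorphism classes of chains. By (L1), an automorphism of a chain is determined by any one of its components. With (L2), this gives $\lambda(\tau)\le\Aut(\tau)\le\Aut_\LL(\lambda(\tau))$.

\begin{defi}
Fix a prime $\ell\ne p$ which divides none of the numbers $|\Out_\FF(Q)|$, $Q\in\RR$. Let $\UU$ be the category whose objects are the pairs $(I,i)$ with $i\in I\subseteq\{1,\dots,n\}$. There are morphisms $(I,i)\to(I',i')$ only when $I\subseteq I'$. They are the $1$-chains $u$, with coefficients in $\F_\ell$, on the complete graph with vertex set $I'$, such that $\partial u=[i']-[i]$. Composition is addition. The automorphism group of $(I,i)$ is the finite $\ell$-group $U_I$ of $1$-cycles on $I$.

Let $\HH\subseteq\UU\times\sd\RR$ be the full subcategory of triples $(I,i,\tau)$ with $I\subseteq J_\tau$, and let $\pi'\colon\HH\to\UU$ and $\pi\colon\HH\to\sd\RR$ be the projections. The \emph{type} of $(I,i,\tau)$ is the face of $[0,1]^n$ on which the coordinates in $I$ are $1$ and those outside $J_\tau$ are $0$.
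\end{defi}

The functor $\pi$ is the Grothendieck construction of the contravariant functor which sends $\tau$ to the full subcategory of $\UU$ where $I\subseteq J_\tau$. This fibre deformation retracts onto a connected groupoid through $(I,i)\mapsto(J_\tau,i)$, so its nerve is a $K(U_{J_\tau},1)$.

\begin{lmm}\label{modp}
For every $p$-group $P$, the functor $\HH^P\to\LL^P$ induced by $\lambda\pi$ is a mod $p$ equivalence. On each component it induces a surjection of fundamental groups, whose kernel is generated by elements of order $\ell$.
\end{lmm}

\begin{proof}
All homomorphisms $P\to U_I$ are trivial. So $\HH^P\to(\sd\RR)^P$ is again a Grothendieck construction with fibres $K(U_J,1)$. These are mod $p$ acyclic, so this functor is a mod $p$ equivalence by \cite{Th}. Lemma \ref{descent}, with $\mathcal E$ a group, shows that on fundamental groups it is the quotient by the normal closure of the images of the groups $U_J$.

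For $x\in\RR^P$, the category $x\downarrow\lambda^P$ is equivalent to the poset of nonempty totally ordered subsets of the poset of isomorphism classes in $x\downarrow\RR^P$, under reverse inclusion. The latter poset has a least element, so $\lambda^P$ is cofinal. Now apply Proposition \ref{cofinal}.
\end{proof}

\begin{prop}\label{develop}
There are a countable group $H$, acting on a folded CAT(0) cube complex $X$ with finitely many orbits of cubes, and a type preserving equivalence $\HH\simeq X\act H$.
\end{prop}

\begin{proof}
\textbf{Step 1.} (The complex of groups) Let $x$ be an object of $\HH$. For each face of its type there is, up to isomorphism, exactly one object $x'$ of that type which receives a morphism from $x$. The group $\Aut(x')$ acts freely and transitively on $\Mor(x,x')$, and each morphism $x\to x'$ induces an injection $\Aut(x)\to\Aut(x')$. So the isomorphism classes of objects are the cubes of a finite folded cube complex. This complex is connected by Lemma \ref{modp} with $P=1$.

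In a skeleton of $\HH$, choose a morphism $s_a$ for each face relation $a$. The equations $s_ag=\psi_a(g)s_a$ and $s_as_b=g_{a,b}s_{ab}$ define a complex of groups whose associated category \cite[III.$\mathcal C$.2.8]{BH} is that skeleton. The skeleton is countable, and hence so is its fundamental group. By (C2), it remains to examine the links.

A vertex is represented by an object $v=(J,i_0,\sigma)$ with $J=J_\sigma$. The cubes around it in the local development are the isomorphism classes in
\[\HH\downarrow v=(\sd\RR\downarrow\sigma)\times(\UU\downarrow(J,i_0)).\]
We show that the isomorphism classes in each factor are the simplices of a flag complex, the empty simplex included. The link is then the join of two flag complexes, and is flag.

\smallskip\noindent
\textbf{Step 2.} (The first factor) Its objects are the refinements of $\sigma$. Call a refinement \emph{elementary} if it has just one new term, and consider two elementary refinements, with new terms at levels $j<k$. If some level of $J$ lies between $j$ and $k$, they combine in exactly one way into a refinement with two new terms. Otherwise, to combine them is to give a morphism between the new terms which commutes with the maps to and from the adjacent terms of $\sigma$. There is at most one such morphism, by (L1). So being combinable, with $j<k$, is a strict partial order on the classes of elementary refinements, and the classes of all refinements correspond to its totally ordered subsets. These form a flag complex.

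\smallskip\noindent
\textbf{Step 3.} (The second factor) Its objects are triples $(I,i,u)$, where $i\in I\subseteq J$ and $u$ is a $1$-chain on $J$ with $\partial u=[i_0]-[i]$. Write $u_{kj}=-u_{jk}$ for the coefficient of the oriented edge $[k,j]$. For $j\in J$, define a \emph{$j$-column} to be a vector $(u_{kj})_{k\in J\setminus\{j\}}$ over $\F_\ell$ whose sum is $1$ if $j=i_0$, and $0$ otherwise. Call a $j$-column and a $k$-column \emph{compatible} if $j\neq k$ and $u_{kj}=-u_{jk}$.

An object $(I,i,u)$ determines a set of pairwise compatible columns, one for each $j\in J\setminus I$. It maps to $(I',i',u')$ if and only if $I\subseteq I'$ and $u-u'$ is a chain on $I'$. This says exactly that its set of columns contains that of $(I',i',u')$.

Conversely, take any set of pairwise compatible columns, indexed by $D\subseteq J$. Then $D\ne J$, since otherwise the sum of all entries would be both $0$ and $1$. Choose $i\in I=J\setminus D$, and let $u'$ be a $1$-chain with the given columns. The $0$-chain $\partial u'-[i_0]+[i]$ is supported on $I$ and has coefficient sum zero. So it equals $\partial w$ for a $1$-chain $w$ on $I$, and $(I,i,u'-w)$ has the given columns. Thus the classes of objects are the simplices of the flag complex defined by compatibility.
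\end{proof}

From now on we identify $\HH$ with $X\act H$. Each cube stabiliser has the form $U_I\times\Aut(\tau)$, and so has a normal discrete $p$-torus of finite index. The object $(\{n\},n,S)$ gives a vertex of $X$ with stabiliser $\Aut_\LL(S)$, and thereby an inclusion $S\le H$. Let $\mu_H$ be the composite $BH\simeq|\HH|\to|\LL|\to B\g$.

\begin{prop}\label{Hlocal}
The map $\mu_H$ satisfies {\rm(R3)}. Every $p$-subgroup of $H$ which fixes a point of $X$ is conjugate into $S$, and $\FF_S(H)=\FF$. For $\FF$-centric $P$ we have $C_H(P)=Z(P)\times C'_H(P)$.
\end{prop}

\begin{proof}
The first claim follows from the construction and Lemma \ref{modp} with $P=1$. For any $p$-group $P$, the category $(X\act H)^P$ is equivalent to
\[\coprod_{\beta}X^{\beta(P)}\act C_H(\beta(P)),\]
where $\beta$ runs over the conjugacy classes of homomorphisms $P\to H$. By (C3), its components correspond to the classes for which $\beta(P)$ fixes a point, and their fundamental groups are the groups $C_H(\beta(P))$. The second sentence now follows from Lemmas \ref{modp} and \ref{LP}(a). For centric $P$, Lemmas \ref{modp} and \ref{LP}(b) give a retraction of $C_H(P)$ onto its central subgroup $Z(P)$. The kernel is generated by $p'$-elements and contains all of them, so it is $C'_H(P)$.
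\end{proof}

A level preserving functor $\Psi\colon\RR\to\RR$ induces a functor $\Psi_*\colon\HH\to\HH$, $(I,i,\tau)\mapsto(I,i,\Psi\tau)$, with $\lambda\pi\Psi_*=\Psi\lambda\pi$. The next result says that the branching has created no other symmetries.

\begin{prop}\label{symm}
The assignment $\Psi\mapsto(\Psi|_\RR)_*$ induces an epimorphism $\gamma\colon\otyp(\LL)\to\Out(H,X)$ and an identification $Z(\g)=Z(H,X)$. If $(\alpha,f)$ represents $\gamma[\Psi]$, then $\mu_H\circ B\alpha\simeq|\Psi|\pcom\circ\mu_H$.
\end{prop}

\begin{proof}
Let $\Theta$ be a type preserving self equivalence of $\HH$.

\smallskip\noindent
\textbf{Step 1.} (Lifting to $X$) The morphisms labelled $1$ in $X\act H$ form the face poset of $X$, which is simply connected. So there are elements $a_c\in H$ such that $\Theta(1\colon c\to c')$ has label $a_{c'}^{-1}a_c$. Replacing $\Theta(c)$ by $a_c\Theta(c)$, we get an isomorphic functor which preserves the label $1$. By connectivity, the label of the image of $h\colon c\to hc$ is then independent of $c$. So the new functor is induced by an endomorphism $\alpha$ of $H$ and an $\alpha$-equivariant self map $f$ of $X$.

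Likewise, a natural isomorphism between two functors of this form has a constant label $h$, and the two pairs differ by $(c_h,h)$. Applying this to a quasi-inverse shows that $(\alpha,f)$ is invertible. Hence $\Out(H,X)$ is the group of isomorphism classes of type preserving self equivalences of $\HH$, and $Z(H,X)$ is the group of natural automorphisms of $\mathrm{Id}_\HH$.

\smallskip\noindent
\textbf{Step 2.} (The projection to $\UU$) We claim that there is a unique natural isomorphism $\eta\colon\pi'\to\pi'\Theta$. For $x=(I,i,\tau)$, consider $e_x=(0,\mathrm{id})\colon(\{i\},i,\tau)\to x$. Both functors send the source of $e_x$ to $(\{i\},i)$, which has only one endomorphism. So $\eta_x$ has to be the $1$-chain $\pi'\Theta(e_x)$.

With this definition, $\eta$ is natural for the morphisms $(0,\varphi)$, because they commute with the morphisms $e_x$. It is natural for $([i,j],\mathrm{id})\colon(I,i,\tau)\to(I,j,\tau)$ when $I=\{i,j\}$, because then $U_I=0$. The same follows for larger $I$ by precomposing with $(0,\mathrm{id})\colon(\{i,j\},i,\tau)\to(I,i,\tau)$. These two kinds of morphism generate $\HH$, since every $1$-chain with boundary $[j]-[i]$ on a connected graph is represented by an edge path from $i$ to $j$. This proves the claim.

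\smallskip\noindent
\textbf{Step 3.} (The projection to $\sd\RR$) The functor $\pi\Theta$ inverts the morphisms in the fibres of $\pi$. It is trivial on their fundamental groups, because no chain has an automorphism of order $\ell$. By Lemma \ref{descent}, $\pi\Theta\cong\Theta'\pi$ for an endofunctor $\Theta'$ of $\sd\RR$ which preserves the sets $J_\tau$.

On chains with one term, $\Theta'$ defines a map $\Psi$ on the objects and isomorphisms of $\RR$. The images of the morphisms $\tau\to\tau|_{\{j\}}$ are isomorphisms $\Theta'(\tau)(j)\to\Psi(\tau(j))$. Replacing $\Theta'$ by an isomorphic functor, we may assume that they are identities. Then $\Theta'$ acts on morphisms by applying $\Psi$ to each component. In particular it commutes with restriction of chains. Regard a non-invertible morphism $\varphi$ of $\RR$ as a chain with two terms, and put $\Psi(\varphi)=\Theta'(\varphi)$. Isomorphisms of such chains show that $\Psi$ respects composition with isomorphisms. Chains with three terms show that it respects all other composites. So $\Psi$ is a functor which induces $\Theta'$. Since $\HH$ is full in $\UU\times\sd\RR$, Step 2 now gives $\Theta\cong\Psi_*$.

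\smallskip\noindent
\textbf{Step 4.} (Natural isomorphisms) Consider a natural isomorphism $\Psi_*\to\Psi'_*$. Its $\UU$-component is the identity by Step 2, and its other component descends to $\sd\RR$ by Lemma \ref{descent}. There it is given termwise by its values on chains with one term. Chains with two terms show that these values form a natural isomorphism $\Psi\to\Psi'$. So natural isomorphisms $\Psi_*\to\Psi'_*$ correspond bijectively to natural isomorphisms $\Psi\to\Psi'$.

Applying Step 3 to a quasi-inverse of $\Theta$, we see that the functor $\Psi$ found there is an equivalence. The first sentence of the proposition follows from Step 1 and Proposition \ref{extend}. The second follows from $\lambda\pi\Psi_*=\Psi\lambda\pi$.
\end{proof}

\section{Automorphisms of the enlarged group}

An automorphism of $H$ need not come from $\Aut(H,X)$. To remedy this we mark the cubes of $X$ with finite groups which have no outer automorphisms. Controlling outer automorphisms through rigid stabilisers is a familiar idea for graphs of groups; see \cite{Mat}. Complete groups of odd order were first found by Dark \cite{Dark}. We need ones which avoid any given finite set of primes, and we build them from a graded Lie algebra, a device used by Cornulier to prescribe outer automorphism groups (see \cite{Sam}).

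\begin{lmm}\label{complete}
For every $m\geq1$ there is a finite group $E$ of order prime to $m$, all of whose automorphisms are inner, with non-conjugate subgroups $A^0,A^1$ of the same order such that $N_E(A^\epsilon)=A^\epsilon$ and $C_E(A^\epsilon)=1$ for $\epsilon=0,1$.
\end{lmm}

\begin{proof}
Choose a prime $d>\max(m,5)$ and put $r=2^d-1$. Every prime divisor of $r$ is $1$ modulo $d$, and so exceeds $m$. Choose a prime $q\equiv1\pmod r$ and an element $\zeta\in\F_q^\times$ of order $r$. Let $\mathfrak v$ be the $\F_q$-vector space with basis $x_i,y_i,z_i$ ($i\in\Z/d$) and $w$. Define an alternating bracket by
\[[x_i,x_{i+2}]=y_i,\qquad[x_i,y_i]=[x_{i+1},x_{i+2}]=z_i,\qquad[x_0,x_3]=w,\]
all other pairs of basis vectors commuting. For distinct basis vectors $a,b,c$ we have $[a,[b,c]]=0$. So $\mathfrak v$ is a Lie algebra, of class $3$, generated by the $x_i$.

Grade $\mathfrak v$ by $\Z/r$, giving $x_i,y_i,z_i,w$ the degrees
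\[2^i,\qquad 2^i+2^{i+2},\qquad 2^{i+1}+2^{i+2},\qquad 2^0+2^3.\]
By their binary expansions, these degrees are nonzero and pairwise distinct. Let $t$ be the automorphism which multiplies degree $k$ by $\zeta^k$. Since $q>3$, the Lazard correspondence \cite[Chapter 10]{Khu} makes $\mathfrak v$ into a $q$-group $V$ with the same automorphisms. Put
\[E=V\rtimes\langle t\rangle,\qquad A^\epsilon=\langle x_\epsilon\rangle\rtimes\langle t\rangle.\]

As $C_V(t)=1$, the Hall subgroup $\langle t\rangle$ is its own normaliser. By the Frattini argument, so is $A^\epsilon$. Also $C_E(A^\epsilon)=1$, because $\langle t\rangle$ acts faithfully on $\langle x_\epsilon\rangle$. The images of $\langle x_0\rangle$ and $\langle x_1\rangle$ in $E/[V,V]$ are distinct normal subgroups, so $A^0$ and $A^1$ are not conjugate.

Let $\alpha\in\Aut(E)$. It preserves $V$, and by the Schur--Zassenhaus theorem we may assume that it preserves $\langle t\rangle$. It then permutes the eigenlines of $t$, and in particular the lines $\F_qx_i$, which are those outside $[\mathfrak v,\mathfrak v]$. Now $[x_i,[x_i,x_j]]\ne0$ exactly when $j=i+2$, and $d$ is odd. So the permutation of $\Z/d$ is a translation. It is trivial, since $[x_i,x_{i+3}]\neq0$ only for $i=0$. Thus $\alpha(x_i)=a_ix_i$ for scalars $a_i$. The two expressions for $z_i$ give $a_{i+1}=a_i^2$, so $a_i=a_0^{2^i}$ and $a_0^r=1$. Hence $\alpha$ agrees on $V$ with a power of $t$, and we may assume that $\alpha|_V=\mathrm{id}$. Since $\langle t\rangle$ acts faithfully on $V$, this forces $\alpha(t)=t$.
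\end{proof}

In the next statement, $H$ and $X$ are arbitrary.

\begin{prop}\label{rigid}
Let a group $H$ act on a folded CAT(0) cube complex $X$. Let $m$ be a multiple of $p$, and suppose that $H$ has no nontrivial element of finite order prime to $m$. Then there is a group $G=K\rtimes H$, acting on a CAT(0) cube complex $Y$, with the following properties.
\begin{enumerate}[\rm(a)]
\item The cubical subdivision of $X$ is an $H$-subcomplex of $Y$ and a strict fundamental domain for $K$. For $x\in X$ we have $G_x=K_x\times H_x$, where $K_x$ is finite of order prime to $m$. Cube stabilisers in $G$ fix their cubes pointwise.
\item If $P\le H$ is a $p$-subgroup with $X^P\ne\emptyset$, then $Y^P=C_K(P)X^P$, and $C_K(P)$ is mod $p$ acyclic and is generated by the groups $K_x$ with $x\in X^P$.
\item There is an isomorphism $\Out(H,X)\cong\Out(G)$, under which $(\alpha,f)$ corresponds to an automorphism which preserves $K$ and extends $\alpha$. Moreover $Z(G)=Z(H,X)$.
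\end{enumerate}
\end{prop}

\begin{proof}
Discard the coordinates of the folding which are constant on $X$. For each remaining coordinate $i$, choose $(E_i,A_i^0,A_i^1)$ as in Lemma \ref{complete}, with the orders $|E_i|$ prime to $m$ and to each other. Put $E=\prod E_i$.

\smallskip\noindent
\textbf{Step 1.} (Construction) For a cube $c$ of $X$, let $M_{c,i}$ be a copy of $A_i^\epsilon$ if the $i$th coordinate is constantly $\epsilon$ on $c$, and a copy of $E_i$ if it is not constant. Put $M_c=\prod_iM_{c,i}$. For $c\subseteq c'$ there is an evident inclusion $M_c\le M_{c'}$. Let $K$ be the colimit of these groups. The evident map $\kappa\colon K\to E$ is injective on each $M_c$, so we may regard $M_c$ as a subgroup of $K$.

Order the set $\mathcal Y=\coprod_cK/M_c$ by declaring $kM_c\le kM_{c'}$ for $c\subseteq c'$. Let $Y$ be the cube complex with vertex set $\mathcal Y$ and one cube for each interval. The trivial cosets span the cubical subdivision of $X$, which is a strict fundamental domain. As $X$ is simply connected and $K$ is the colimit, $Y$ is connected and simply connected \cite[II.12.20]{BH}. The link of the vertex $M_c$ is the join of the link of $c$ in $X$ with the discrete sets $E_i/A_i^0\sqcup E_i/A_i^1$, for the coordinates $i$ not constant on $c$. So $Y$ is CAT(0) by (C1).

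A type preserving cubical map $f\colon X\to X$ induces an endomorphism $f_*$ of $K$, through the canonical identifications $M_c\to M_{f(c)}$. In particular $H$ acts on $K$, and $G=K\rtimes H$ acts on $Y$. Since $H_c$ centralises $M_c$, (a) holds.

\smallskip\noindent
\textbf{Step 2.} (Centralisers) Suppose that $P$ fixes $kx$, where $k\in K$ and $x\in X$. Then $P$ fixes $x$ and acts by conjugation on the coset $kK_x$. This coset has order prime to $p$, and so meets $C_K(P)$. Thus $X^P$ is a strict fundamental domain for $C_K(P)$ on $Y^P$. Both spaces are contractible, and the stabilisers $K_x$ are finite of order prime to $p$. Hence these stabilisers generate $C_K(P)$, and $H_*(C_K(P);\F_p)\cong H_*(X^P;\F_p)$. This proves (b).

\smallskip\noindent
\textbf{Step 3.} (Fixed vertices) We claim that the vertices fixed by the subgroup $M_c$ are exactly the trivial cosets $M_{c'}$ with $c'\supseteq c$. The fixed set is a connected subcomplex, so it suffices to show that every fixed neighbour of such a vertex $M_{c'}$ is again of this form. This is clear for the neighbours above it. Those below it are the elements of the sets $E_i/A_i^\epsilon$, on which $M_c$ acts through $M_{c,i}$. By Lemma \ref{complete}, there is a fixed coset only if $M_{c,i}=A_i^\epsilon$, and then only the trivial coset is fixed. It corresponds to a face of $c'$ containing $c$, as claimed.

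Consequently $N_K(M_c)=M_c$ and $C_K(M_c)=Z(M_c)=1$, and the subgroups $M_c$ for distinct cubes $c$ are not conjugate in $K$.

\smallskip\noindent
\textbf{Step 4.} (Automorphisms of $K$) Let $\phi\in\Aut(K)$. We show that $c_k\phi=f_*$ for a unique $k\in K$ and a unique $f\in\Aut(X)$. By (C3), every finite subgroup of $K$ is conjugate into some $M_{c'}$, so $\kappa$ is injective on finite subgroups. Fix a cube $c$, and choose $k$ and $c'$ with $c_k\phi(M_c)\le M_{c'}$.

Each $M_{c,i}$ lies in a subgroup $M_{b,i}$ which is a copy of $E_i$. Indeed, if the $i$th coordinate is constant on $c$, take a shortest edge path from $c$ to an edge $b$ in direction $i$. The $i$th factor is the same subgroup of $K$ all along this path. By coprimality, $\kappa c_k\phi$ maps $M_{b,i}$ isomorphically onto $E_i$. By Lemma \ref{complete}, it agrees there with $c_{e_i}\kappa$ for some $e_i\in E_i$. So $\kappa c_k\phi=c_e\kappa$ on $M_c$, where $e=(e_i)$.

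For each $i$, the element $e_i$ conjugates $\kappa(M_{c,i})$ into $\kappa(M_{c',i})$. If the latter group is $A_i^\epsilon$, then Lemma \ref{complete} shows that the former is also $A_i^\epsilon$, and that $e_i\in A_i^\epsilon$. Hence $e\in\kappa(M_{c'})$, and $c'$ has a face $f(c)$ of the same type as $c$. Multiplying $k$ by an element of $M_{c'}$, we obtain $k_c\in K$ such that $c_{k_c}\phi$ restricts to the canonical identification $M_c\to M_{f(c)}$.

By Step 3, this property determines both $f(c)$ and $k_c$. If $b$ is a face of $c$, then $k_c$ and the corresponding face of $f(c)$ have the property for $b$. So $f$ is a cubical map, and by connectivity $k_c=k$ is independent of $c$. Thus $c_k\phi=f_*$, with $k$ and $f$ unique. Applying this to $\phi^{-1}$ and using uniqueness shows that $f$ is invertible. Therefore $Z(K)=1$ and $\Aut(K)=K\rtimes\Aut(X)$.

\smallskip\noindent
\textbf{Step 5.} (Automorphisms of $G$) A pair $(\alpha,f)\in\Aut(H,X)$ acts on $G$ by $kh\mapsto f_*(k)\alpha(h)$, and $(c_h,h)$ acts as conjugation by $h$. Conversely, let $\Phi\in\Aut(G)$. The subgroup $K$ is characteristic, being generated by all the elements of $G$ of finite order prime to $m$. By Step 4, after composing $\Phi$ with conjugation by a unique element of $K$, we have $\Phi|_K=f_*$ with $f\in\Aut(X)$. Again by Step 4, $H$ is the set of elements of $G$ which act on $K$ through $\Aut(X)$. So $\Phi(H)=H$, and $(\Phi|_H,f)\in\Aut(H,X)$. Hence $\Aut(G)=K\rtimes\Aut(H,X)$. Taking the kernel and cokernel of $G\to\Aut(G)$ gives (c).
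\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H$ and $X$ be as in Section 2. Let $m$ be a common multiple of $p$, $\ell$ and the numbers $|\Out_\FF(Q)|$, $Q\in\RR$. Elements of finite order in $H$ fix vertices, so Proposition \ref{rigid} applies. Let $G=K\rtimes H$ and $Y$ be the result, and let $\mu$ be the composite of $BG\to BH$ with $\mu_H$. The complex $X$ has countably many cubes, so $G$ is countable. Part (ii) now follows from Proposition \ref{rigid}(a), because a group acting properly and cocompactly on a simply connected complex is finitely presented.

\smallskip\noindent
\textbf{Step 1.} (Fusion, linking system and homology) By Proposition \ref{rigid}(b) with $P=1$, the group $K$ is mod $p$ acyclic. So (R3) follows from Proposition \ref{Hlocal}. Since $G$ retracts onto $H$, we have $\FF_S(G)=\FF_S(H)=\FF$.

For centric $P$, the group $C_G(P)=C_K(P)\rtimes C_H(P)$ retracts onto $Z(P)$. The kernel $C_K(P)C'_H(P)$ is generated by $p'$-elements, so $C_G(P)=Z(P)\times C'_G(P)$. If $gPg^{-1}\le Q$, then $g^{-1}C'_G(Q)g\le C'_G(P)$. Hence $\LL^c_S(G)$ is a well defined category, and it is a centric linking system associated to $\FF$. Such a system is unique up to isomorphism \cite[Theorem B]{LL}, and (R2) follows.

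A $p$-subgroup which fixes a point of $Y$ is conjugate into some $K_x\times H_x$, hence into $H_x$, and hence into $S$ by Proposition \ref{Hlocal}. To finish (R1), we must show that every $p$-subgroup fixes a point.

\smallskip\noindent
\textbf{Step 2.} (Fixed sets stabilise) Let $P\le S$ be the union of finite subgroups $P_1\le P_2\le\cdots$. We claim that $Y^{P_j}=Y^P$ for large $j$.

First, $C_G(P)$ has finitely many orbits on the vertices of $Y^P$. Each vertex stabiliser $G_y$ has a normal discrete $p$-torus of finite index. So it has a $p$-subgroup $R_y$ into which all its $p$-subgroups are $G_y$-conjugate. By Step 1 we can choose $y$, in each of the finitely many $G$-orbits, so that $R_y\le S$. The vertices of this orbit fixed by $P$ are the $g^{-1}y$ with $g\in N_G(P,R_y)$. The assertion follows, because $R_y\backslash N_G(P,R_y)/C_G(P)=\Rep_\FF(P,R_y)$ is finite by (L4).

Next let $v$ be a vertex of $Y^P$, and let $T$ be the maximal torus of $G_v$. The edges at $v$ form finitely many $T$-orbits. Let $e$ be one of these edges, and let $x\in P$. Then $x$ fixes $te$ if and only if $x\cdot(x^{-1}t^{-1}xt)\in G_e$. Since $t\mapsto x^{-1}t^{-1}xt$ is an endomorphism of $T$, the set of such $t\in T$ is empty or is a coset of a subgroup. The same is therefore true of the sets $\{t\in T\mid P_j\text{ fixes }te\}$. These sets decrease with $j$, and they stabilise because $T$ is artinian. So for large $j$, the groups $P_j$ and $P$ fix the same edges at $v$.

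Since $C_G(P)$ centralises $P_j$, a single $j$ serves for all vertices $v$ of $Y^P$. As $Y^{P_j}$ is a connected subcomplex containing $Y^P\neq\emptyset$, the claim follows.

\smallskip\noindent
\textbf{Step 3.} (The Sylow property) Let $P\le G$ be any $p$-subgroup. By (C3), its finitely generated subgroups fix vertices. They are therefore finite, since vertex stabilisers are locally finite. As $G$ is countable, $P$ is the union of finite subgroups $P_1\le P_2\le\cdots$.

For each $j$, consider the $S$-conjugacy classes of homomorphisms $P_j\to S$ induced by conjugation in $G$. They form a finite set, which is nonempty by Step 1. So the inverse limit of these sets is nonempty. Choosing compatible representatives inductively, we get $\beta\colon P\to S$ with $\beta|_{P_j}=c_{g_j}$ for some $g_j\in G$. By Step 2, there is $j_0$ such that for all $j\geq j_0$,
\[g_jY^{P_j}=Y^{\beta(P_j)}=Y^{\beta(P_{j_0})}=g_jY^{P_{j_0}}.\]
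Hence $Y^P=Y^{P_{j_0}}\ne\emptyset$. So $G$ is a realisation of $\g$.

\smallskip\noindent
\textbf{Step 4.} (Self equivalences) Consider the homomorphisms
\[\otyp(\LL)\xrightarrow{\ \gamma\ }\Out(H,X)\xrightarrow{\ \cong\ }\Out(G)\xrightarrow{\ \omega\ }\Out(B\g).\]
By Propositions \ref{symm} and \ref{rigid}(c), the composite sends $[\Psi]$ to the class of $|\Psi|\pcom$. It is therefore an isomorphism, by Theorem \ref{blo}. Since $\gamma$ is onto, $\omega$ is an isomorphism.

The same two propositions give $Z(G)=Z(\g)$; call this group $Z$. The identity components of $\Aut(BG)$ and of $|\atyp(\LL)|$ are both equivalent to $BZ$. The functors $\BB G\to\BB H\leftarrow\HH\to\LL$ commute with the actions of $\BB Z$. So the two resulting maps $BZ\to\Aut(B\g)$ are homotopic, and (i) follows from Theorem \ref{blo}.
\end{proof}

\section{Other realisations and some examples}

A second application of Proposition \ref{rigid}, this time to the group of Theorem \ref{main}, lets us change the outer automorphism group while keeping the $p$-local structure.

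\begin{proof}[Proof of Proposition \ref{range}]
If $G'$ is a centreless realisation, then $\Aut(G')$ is an extension of $\Out(G')$ by $G'$. The fibrewise $p$-completion of the associated fibration has fibre $B\g$ and monodromy $\omega$. This proves necessity.

Let $G$ be as in Theorem \ref{main}. Since $Z(\g)$ is finite, the components of $\Aut(BG)$ are $p$-complete, so $B\Aut(BG)\to B\Aut(B\g)$ is a weak equivalence. If $Z(\g)=1$, both spaces are equivalent to $B\Out(B\g)$, so every $\theta$ is a monodromy. In general, a fibration with monodromy $\theta$ comes from an extension $1\to G\to\widehat G\to\Lambda\to1$ with outer action $\omega^{-1}\theta$.

We make $\widehat G$ the automorphism group of a coloured graph, by a version of the usual Cayley graph construction. Well-order the set $\widehat G$. On $\widehat G\times\widehat G$ draw arrows of two kinds: $(g,s)\to(g,s')$ for $s<s'$, and $(g,s)\to(gs,s)$. A symmetry of the first family has the form $(g,s)\mapsto(f(g),s)$, and it preserves the second exactly when $f$ is a left translation. Replace each arrow by a path of length four. Give the old vertices one colour, and colour the new ones according to their kind and position. The result is a triangle-free graph $\Gamma$, properly coloured with at most seven colours. Its group of colour preserving automorphisms is $\widehat G$, which acts freely on the vertices.

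Let $X'$ be the cubical cone on $\Gamma$. It has a vertex $o$, an edge at $o$ for each vertex of $\Gamma$, and a square at $o$ for each edge of $\Gamma$. It is CAT(0) by (C1), and the colours give a folding $X'\to[0,1]^7$. We have $\Aut(X')=\widehat G$, and nontrivial elements fix only $o$. Since $G$ is normal in $\widehat G$ and acts faithfully, $\Aut(G,X')=\widehat G$.

By Theorem \ref{main}(ii), only finitely many primes occur as orders of elements of $G$. So Proposition \ref{rigid} applies to $G$ and $X'$. It gives a group $G'=K'\rtimes G$, acting on a complex $Y'$, with $Z(G')=1$ and $\Out(G')\cong\Lambda$. Equip $G'$ with the map $BG'\to BG\to B\g$. Then (R2), (R3) and $\FF_S(G')=\FF$ follow as in Step 1 of the proof of Theorem \ref{main}, and $\omega=\theta$ by Proposition \ref{rigid}(c).

Finally, let $P\ne1$ be a $p$-subgroup of $G'$. It meets $K'$ trivially, so it embeds in $G$ and is locally finite. A finite subgroup $1\ne P_1\le P$ fixes a point of $Y'$, and so is conjugate into $G$. By Proposition \ref{rigid}(b), its fixed set consists of translates of $o$. Being connected, it is a single point. This point is the same for all $P_1$, so $P$ fixes it. Hence $P$ is conjugate into $G$, and so into $S$.
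\end{proof}

We close with the three examples mentioned in the introduction.

\begin{ex}\label{fg}
Suppose that $S$ is infinite, with maximal torus $T$. By \cite{JLL}, for every $p$-adic unit $\zeta$ close enough to $1$, there is an isotypical self equivalence of $\LL$ which induces the $\zeta$-power map on $T$. Isomorphic equivalences induce automorphisms of $T$ which differ by an element of the finite group $\Aut_\FF(T)$. So $\Out(B\g)$ is uncountable, and it is not a quotient of $\Out(G)$ for any finitely generated group $G$.
\end{ex}

\begin{ex}\label{sol}
If $\LL$ is isomorphic to the centric transporter category of a group $G$, then there is a faithful functor $\LL\to\BB G$. So $S$ embeds in $\pi_1|\LL|$. The linking systems of the Solomon $2$-local finite groups are simply connected \cite{COS}. For these, therefore, no group satisfies the hypothesis of \cite[Proposition B]{GL}, and the factors $C'_G(P)$ in (R2) cannot all be trivial.
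\end{ex}

\begin{ex}\label{amalgam}
Let $\g$ be the $2$-local finite group of $W=\Sigma_4\times\Sigma_4$, with $S=D_8\times D_8$ and $O=O_2(W)=V_4\times V_4$. The centric radical subgroups are $O$, $V_4\times D_8$, $D_8\times V_4$ and $S$. The amalgam of \cite{GL} is
\[A=W\ast_S(\Sigma_4\times D_8)\ast_S(D_8\times\Sigma_4),\]
and its map $\mu\colon BA\to B\g\simeq BW^\wedge_2$ is induced by the homomorphism $f\colon A\to W$ which is the inclusion on each factor. Let $z$ generate $Z(D_8)\times1$. Let $\Phi\in\Aut(A)$ be conjugation by $z$ on the middle factor and the identity on the other two.

Suppose that $\mu\circ B\Phi\simeq\Psi\circ\mu$ for a self equivalence $\Psi$ of $B\g$. Restricting to $BW$ gives $\Psi\simeq\mathrm{id}$. The component of the inclusion in $\mathrm{Map}(BO,BW^\wedge_2)$ is $BC_W(O)^\wedge_2=BO$ \cite[Proposition 2.1]{BLO1}. Applying $\pi_1\mathrm{Map}(BO,-)$, we find that $f$ and $f\Phi$ agree on $C_A(O)$. Now let $a\in\Sigma_4\times1\le W$ have order $3$, and let $a'$ be its copy in the middle factor. Then $a^{-1}a'\in C_A(O)$ and $f(a^{-1}a')=1$, whereas $f\Phi(a^{-1}a')=a^{-1}zaz^{-1}\ne1$. So no such $\Psi$ exists.

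In particular, $\Phi$ does not preserve the kernel of $N_A(O)\to\Aut_\LL(O)$. The invariance of these kernels is used in the proof of \cite[Proposition 3.3]{GL}.
\end{ex}

\end{document}
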